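\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Definitions and Notation}
\numberwithin{equation}{thm}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Homotopically trivial degenerations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
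\subjclass[2020]{14D06, 32S50, 14J29}

\begin{abstract}
Fern\'andez de Bobadilla and Koll\'ar conjectured that a proper morphism of complex
manifolds which is a homotopy fiber bundle is smooth. This was recently disproved for
total spaces of dimension at least five. We settle the remaining dimensions: over a
curve, the conjecture holds exactly when the total space has dimension at most two.
In dimension three it fails for a projective family of Dolgachev surfaces, and also
for a semistable family of surfaces of general type.
\end{abstract}

\maketitle

\section{Introduction}

A critical point of a holomorphic function always changes the local topology of its
level sets. This is due to Milnor \cite{Mil68} for isolated critical points and to
A'Campo \cite{AC73} in general. If the function is proper, one may ask whether the
change can also be seen on the whole fiber. Fern\'andez de Bobadilla and Koll\'ar
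conjectured that it can: a proper morphism of complex manifolds that is a homotopy
fiber bundle should be a submersion \cite[Conjecture~3]{FK12}.

Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW26} found counterexamples. They first
construct non-smooth $\bZ$-homology fiber bundles over a disc, starting with total
spaces of dimension three, and show that these are not homotopy fiber bundles. To
remove the fundamental group they embed such a family in a smooth one and blow it up.
This costs two dimensions, so their counterexamples have dimension at least five. They
deduce from \cite{HS21} that a smooth projective threefold carries no example of their
kind over $\bP^1$, and they leave dimension four open.

The purpose of this article is to show that the conjecture fails already for families
of surfaces, and for two unrelated reasons.

Section~\ref{sec:bundles} contains the topological criteria that will be used, along
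with the cases in which the conjecture holds. Section~\ref{sec:cusp} is devoted to the
first construction.

\begin{thm}\label{thm:A}
There exist a smooth threefold $X$ and a projective morphism $f:X\to\Delta$ to a disc
that is a homotopy fiber bundle, but is not smooth. All fibers of $f$ are homeomorphic
to $\bP^2$ blown up at nine points.
\end{thm}

The general fiber here is an elliptic surface with a double and a triple fiber, and
these two collide over $0\in\Delta$. The special fiber is cuspidal along an elliptic
curve, so it is not seminormal, and in particular not Du~Bois. One might hope to save
the conjecture for surfaces by admitting only the singularities of moduli theory. In
section~\ref{sec:semistable} we show that even normal crossings do not suffice.

\begin{thm}\label{thm:B}
There exist a smooth threefold $X$ and a proper morphism $f:X\to\Delta$ that is a
homotopy fiber bundle, such that $X_0$ is singular and reduced with normal crossings,
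and $X_t$ is a simply connected smooth projective surface of general type for $t\ne0$.
\end{thm}

In section~\ref{sec:compact} we show that the total space may be taken to be compact.

\begin{thm}\label{thm:C}
For $n=3$ and $n=4$ there exist a compact complex manifold of dimension $n$ and a
morphism from it to $\bP^1$ that is a homotopy fiber bundle with exactly one singular
fiber. All fibers are homeomorphic to $S^3\times S^1$ if $n=3$, and to $S^3\times S^3$
if $n=4$.
\end{thm}

The same section ends with the least dimension of a counterexample for several classes
of singular fibers, see Corollary~\ref{cor:range}.

The local model behind Theorem~\ref{thm:A} is that of \cite[\S2]{CKSW26}. What is new
is that it can be placed in a simply connected family without raising the dimension.
The special fiber in Theorem~\ref{thm:B} has the dunce hat as its dual complex. The
idea of smoothing such a surface is due to Soukhanov \cite{Sou19}, and del~Pezzo
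surfaces glued along two nodal anticanonical curves occur in the classification of
Franciosi, Pardini and Rollenske \cite{FPR18}. The point here is that this smoothing
is homotopically trivial. As we need its total space to be smooth, we prove the
smoothing statement in full, following the method of Friedman \cite{Fri83}.

These results do not decide whether there is a counterexample over $\bP^1$ whose total
space is a smooth \emph{projective} fourfold. The total space in Theorem~\ref{thm:A}
is not compact, and the manifolds in Theorem~\ref{thm:C} are not K\"ahler. Note also
that the morphism in Theorem~\ref{thm:B} is not projective, see
Remark~\ref{rem:nonproj}.

\begin{nota}
We work with complex analytic spaces and the classical topology. The fiber of a
morphism $X\to T$ over $t\in T$ is denoted by $X_t$, and $e(\,\cdot\,)$ is the
topological Euler characteristic. We put $\zeta=\exp(2\pi i/3)$.

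A \emph{degeneration} is a proper surjective morphism $f:X\to\Delta$ with connected
fibers, from a complex manifold to a disc centered at $0$, which is smooth over
$\Delta\setminus\{0\}$. The disc may be shrunk whenever convenient. In particular, we
always assume that $X_0\subset X$ is a homotopy equivalence. A degeneration is
\emph{semistable} if near each point of $X_0$ one has $f=x_1\cdots x_k$ in suitable
local coordinates. Components of $X_0$ are allowed to meet themselves.

We write $\phi_f\bZ$ for the complex of vanishing cycles of a degeneration. It is
supported on the critical locus, its stalks compute the reduced cohomology of the
Milnor fibers, and for $t\neq0$ one has \cite[\S4.2]{Dim04}
\begin{equation}\label{eq:vanishing}
H^{j+1}(X,X_t;\bZ)\simeq\bH^j(X_0,\phi_f\bZ).
\end{equation}
\end{nota}

\section{Homology and homotopy fiber bundles}\label{sec:bundles}

\subsection{Basic properties}

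\begin{defn}[{\cite{FK12}}]
A proper morphism $f:X\to T$ is a \emph{homotopy fiber bundle} if $T$ is covered by
open sets $U$ such that $X_t\subset f^{-1}(U)$ is a homotopy equivalence for all
$t\in U$. It is a \emph{$\bZ$-homology fiber bundle} if these inclusions are only
required to induce isomorphisms on integral homology.
\end{defn}

For a degeneration, either property has to be checked only for the inclusion
$X_t\subset X$ of a single smooth fiber.

\begin{lem}[{cf.\ \cite[\S2]{CKSW26}}]\label{lem:whitehead}
Let $f:X\to\Delta$ be a degeneration that is a $\bZ$-homology fiber bundle. Then $X_0$
is irreducible and reduced. If, in addition, $X_t$ is simply connected for $t\ne0$,
then $f$ is a homotopy fiber bundle.
\end{lem}

\begin{proof}
Write $X_0=\sum m_iF_i$ and let $d=\dim X_0$. The classes $[F_i]$ form a basis of
$H_{2d}(X,\bZ)$, and by assumption this group is generated by $[X_t]=\sum m_i[F_i]$.
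This proves the first statement. In particular, $f$ has a section after shrinking
$\Delta$. The group $\pi_1(X\setminus X_0)$ is generated by $\pi_1(X_t)$ and a loop in
that section. It surjects onto $\pi_1(X)$, where the loop becomes trivial. Hence $X$
is simply connected if $X_t$ is, and Whitehead's theorem applies.
\end{proof}

The following consequence of Milnor's work is well known.

\begin{prop}\label{prop:positive}
A degeneration that is a $\bZ$-homology fiber bundle has no isolated critical points.
In particular, it is smooth if its total space has dimension at most two.
\end{prop}

\begin{proof}
An isolated critical point contributes to \eqref{eq:vanishing} a direct summand whose
rank is its Milnor number, which is positive. If $\dim X\le2$, then all critical
points are isolated, because $X_0$ is reduced.
\end{proof}

\subsection{Transversal cusps}

For $r\geq0$ consider the function and the linear map
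$$
q=z^3-w_0^2-\dots-w_r^2,\qquad
\gamma(z,w_0,w_1,\dots,w_r)=(\zeta z,-w_0,w_1,\dots,w_r).
$$
Then $\gamma$ has order six and preserves $q$. The next lemma is a variant of the
computation in \cite[\S2]{CKSW26}.

\begin{lem}\label{lem:cusp}
Let $f:X\to\Delta$ be a degeneration whose critical locus $\Sigma$ is a manifold, and
assume that locally along $\Sigma$ one has $f=q$ in suitable normal coordinates.
Assume further that $\Sigma$ is homeomorphic to a product $S^1\times\Sigma'$ with
$\Sigma'$ a connected manifold, and that the monodromy of the Milnor fiber along $S^1$
is $\gamma^{\pm1}$. Then $f$ is a $\bZ$-homology fiber bundle.
\end{lem}

\begin{proof}
The Milnor fiber of $q$ retracts, equivariantly, onto the join of one three-point set
and $r+1$ two-point sets \cite[\S9]{Mil68}. Its reduced cohomology is $\bZ^2$, placed
in a single degree, so $\phi_f\bZ$ is a shifted local system $L$ on $\Sigma$. The map
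$\gamma$ rotates the three-point set, switches the first two-point set and fixes the
others. Thus the monodromy $M$ of $L$ along $S^1$ satisfies $M^2-M+1=0$, and $M-1=M^2$
is invertible over $\bZ$. It follows that $L$ has no cohomology on the fibers of
$\Sigma\to\Sigma'$, and so none on $\Sigma$. Now apply \eqref{eq:vanishing}.
\end{proof}

\subsection{Normal crossings}

Let $f:X\to\Delta$ be a semistable degeneration with $\dim X=3$, and let
$C=\Sing X_0$. Take the real oriented blow-up of $X$ along the local branches of
$X_0$, and that of $\Delta$ at $0$. The map induced by $f$ between these spaces is a
locally trivial topological fibration \cite{NO10}. Let $F$ be its fiber over a point
of the boundary circle. Then $F$ is homeomorphic to $X_t$, and the natural proper map
$$c:F\longrightarrow X_0\subset X$$
is homotopic to the inclusion of $X_t$. Over a point of $X_0$ with $k$ branches, the
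fiber of $c$ is the torus $\{u\in(S^1)^k: u_1\cdots u_k=1\}$.

\begin{prop}\label{prop:nc}
In this situation assume that $X_0$ is irreducible and simply connected, and that
$e(C)=0$. Then $f$ is a $\bZ$-homology fiber bundle.
\end{prop}

\begin{proof}
Let $K$ be a field and $\nu:S\to X_0$ the normalization. The description of the fibers
of $c$ shows that $c_*K=K$ and $R^1c_*K\simeq\nu_*K/K$. As $S$ is connected and
$H^1(X_0,K)=0$, we obtain $H^0(X_0,R^1c_*K)=0$. By the Leray spectral sequence, $c^*$
is then bijective on $H^0$ and $H^1$ and injective on $H^2$. In other words,
$$H^j(X,X_t;K)=0\quad\text{for } j\le2 .$$

Replace $\Delta$ by a smaller closed disc, so that $X$ becomes a compact oriented real
$6$-manifold. Its boundary is the union of the preimages of two closed half-circles,
each of which retracts onto a smooth fiber. Lefschetz duality for this decomposition
gives $H^j(X,X_t;K)\simeq H_{6-j}(X,X_t;K)$. Hence these groups also vanish for
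$j\geq4$. Finally, the fibers of $c$ over $C$ are positive dimensional tori, so
$e(X_t)=e(X_0\setminus C)$ and
$$\dim H^3(X,X_t;K)=e(X_t)-e(X_0)=-e(C)=0 .$$
The integral groups are finitely generated and $K$ is arbitrary, so they vanish too.
\end{proof}

\begin{prop}\label{prop:pi1}
Keep the assumptions of Proposition~\ref{prop:nc}. Assume in addition that $C$ is
irreducible and that the normalization of $X_0$ contains a smooth rational curve $G$
meeting the preimage of $C$ transversally in a single smooth point. Then $X_t$ is
simply connected and $f$ is a homotopy fiber bundle.
\end{prop}

\begin{proof}
Let $p$ be the point of intersection. The closure of $G\setminus\{p\}$ in $F$ is the
real oriented blow-up of $G$ at $p$. It is a disc bounded by the fiber of $c$ over the
image of $p$. The complement of the triple points in $C$ is connected and $c$ is a
circle bundle over it, so all of these circles are null-homotopic in $F$. The
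fundamental group of the fiber over a triple point is generated by limits of such
circles.

Therefore every covering space of $F$ is trivial on each fiber of $c$. Since $c$ is
proper with connected fibers, such a covering is pulled back from $X_0$, and so it is
trivial. Thus $F$ is simply connected, and Lemma~\ref{lem:whitehead} applies.
\end{proof}

\section{Dihedral quotients}\label{sec:cusp}

\subsection{The construction}

Fix $r\ge0$ and let $|t|<1/2$. Regard $(z_0,z_1,w_0,\dots,w_r)$, with weights
$(1,1,3,\dots,3)$, as coordinates on the total space of
$\sO_{\bP^1}(3)^{\oplus(r+1)}$, and compactify this space by adding a hyperplane at
infinity to each fiber. Let $Z\to\Delta$ be the projective family obtained as the
closure of
$$
w_0^2+\dots+w_r^2=z_0^3z_1^3-t(z_0^6+z_1^6).
$$
It is smooth at infinity. The right hand side has six simple zeros for $t\neq0$ and
two triple zeros for $t=0$. So there are exactly two critical points, given by $t=0$,
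$w=0$ and $z_0z_1=0$.

Define two automorphisms of $Z$ over $\Delta$ by
\begin{align*}
\gamma(z_0,z_1,w_0,w_1,\dots,w_r)&=(z_0,\zeta z_1,-w_0,w_1,\dots,w_r),\\
\sigma(z_0,z_1,w_0,w_1,\dots,w_r)&=(z_1,z_0,w_0,w_1,\dots,w_r).
\end{align*}
Since $\zeta^3=1$, rescaling by $\zeta^{-1}$ shows that
$\sigma\gamma\sigma=\gamma^{-1}$. Hence they generate a dihedral group $\Gamma$ of
order twelve. The rotation $\gamma$ fixes the two critical points, while each of the
six reflections $\sigma\gamma^k$ interchanges them.

Let $E$ be an elliptic curve and $\tau\in E$ a point of order six. Let $\Gamma$ act on
$E$ by $\gamma(a)=a+\tau$ and $\sigma(a)=-a$, and diagonally on $E\times Z$. The
subgroup $\langle\gamma\rangle$ acts freely, so a non-trivial stabilizer has order two
and is generated by a reflection. The fixed loci of the reflections are therefore
pairwise disjoint. They avoid the critical locus of $E\times Z\to\Delta$, so their
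union $\Phi$ is smooth over $\Delta$. Put
$$
X^{(r)}=\bigl(\mathrm{Bl}_\Phi(E\times Z)\bigr)/\Gamma,
$$
and let $f^{(r)}:X^{(r)}\to\Delta$ be the induced projective morphism.

\begin{prop}\label{prop:homology}
$X^{(r)}$ is a manifold of dimension $r+3$, and $f^{(r)}$ is a $\bZ$-homology fiber
bundle. Its critical locus is an elliptic curve, along which it is locally equal
to~$q$.
\end{prop}

\begin{proof}
Near the critical point of $Z$ with $z_1=0$, set $z_0=1$. The functions
$$
z=z_1(1+z_1^6)^{-1/3},\qquad w_i'=w_i(1+z_1^6)^{-1/2}
$$
are coordinates on $Z$. In these coordinates $t=q(z,w')$, and $\gamma$ is the linear
map of Lemma~\ref{lem:cusp}. In particular $Z$ is a manifold. A reflection acts by $-1$
on the normal bundle of its fixed locus, so after the blow-up it fixes a divisor that
is smooth over $\Delta$. It follows that $X^{(r)}$ is a manifold, and that $f^{(r)}$ is
smooth outside the image $\Sigma\simeq E/\langle\tau\rangle$ of the critical locus.

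A neighborhood of $\Sigma$ is isomorphic to $(E\times B)/\langle\gamma\rangle$, where
$B$ is a ball with coordinates $(z,w')$. The lattice of $E$ has cyclic quotient of
order six in the lattice of $\Sigma$. By the theorem on elementary divisors we can
write $\Sigma=S^1\times S^1$ in such a way that the first factor generates this
quotient. The monodromy along that factor is $\gamma^{\pm1}$, so Lemma~\ref{lem:cusp}
applies.
\end{proof}

\subsection{The fibers}

\begin{thm}\label{thm:dihedral}
For every $r\geq0$ the general fiber of $f^{(r)}$ is simply connected, and $f^{(r)}$ is
a homotopy fiber bundle.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:whitehead} and Proposition~\ref{prop:homology} it is enough to prove
the first statement. Fix $t\neq0$ and let $V=X^{(r)}_t$.

If $r\geq1$, then $Z_t$ is a quadric bundle over $\bP^1$, so it is rationally connected.
It is the general fiber of $V\to E/\Gamma\simeq\bP^1$. Hence $V$ is rationally
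connected \cite{GHS03}, and therefore simply connected \cite[Corollary~4.18]{Deb01}.

If $r=0$, then $Z_t$ is a curve of genus two and $\gamma^3$ is its hyperelliptic
involution. The quotient map $Z_t\to Z_t/\Gamma\simeq\bP^1$ is given by
$$
x=\frac{z_0^3z_1^3}{z_0^6+z_1^6}.
$$
It has four branch points. The inertia group is $\langle\gamma^2\rangle$ over $x=0$, it
is $\langle\gamma^3\rangle$ over $x=t$, and it is generated by a reflection over
$x=\pm1/2$. Accordingly, the elliptic fibration $x:V\to\bP^1$ has a triple fiber over
$0$ and a double fiber over $t$, both with smooth reduction, and two fibers of type
$I_0^*$ over $\pm1/2$. All other fibers are smooth.

The group $\pi_1(V)$ is generated by the image $N$ of the fundamental group of a smooth
fiber and by lifts $\ell_0,\ell_t,\ell_+,\ell_-$ of loops around the four branch points.
These may be chosen so that $\ell_0\ell_t\ell_+\ell_-\in N$. A fiber of type $I_0^*$ is
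a tree of rational curves, so the preimage of a small disc around $\pm1/2$ is simply
connected. Thus $N=1$ and $\ell_\pm=1$. The preimage of a small disc around $0$ is the
quotient of $E\times(\text{disc})$ by a free action of $\bZ/3$, so $\ell_0^3\in N$.
Similarly $\ell_t^2\in N$. The relations $\ell_0\ell_t=\ell_0^3=\ell_t^2=1$ show that
$\pi_1(V)$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X=X^{(0)}$. It only remains to identify the fibers. The curve $Z_0$ is rational
with two cusps, so its normalization $\bP^1\to Z_0$ is bijective. Applying the
construction to $E\times\bP^1$ produces a smooth projective surface $X_0'$ with a
bijective morphism onto $X_0$, which is then a homeomorphism. The surface $X_0'$ is
ruled over $E/\Gamma\simeq\bP^1$, so it is rational. The description of the singular
fibers above gives $e(X_0')=e(X_t)=12$. Hence $X_0'$ is diffeomorphic to $\bP^2$ blown
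up at nine points. Finally, $X_t$ and $X_0'$ are homotopy equivalent, simply connected,
closed smooth $4$-manifolds, so they are homeomorphic by \cite{Fre82}.
\end{proof}

\section{A semistable family}\label{sec:semistable}

\subsection{Gluing a del Pezzo surface}

For $\lambda,\mu\in\bC^*$ and $\kappa\in\bC$ consider the sextic
$\bar S\subset\bP(1,1,2,3)$, with coordinates $(u:v:x:y)$, given by
$$
y^2=x^3+(u^2+v^2)x^2+uv(\lambda u^4+\kappa u^2v^2+\mu v^4).
$$
It misses the singular points of the ambient space. The curves $\bar D_1=(v=0)$ and
$\bar D_2=(u=0)$ are nodal cubics, with nodes $n_1=(1:0:0:0)$ and $n_2=(0:1:0:0)$. They
meet only at $o=(0:0:1:1)$, where $U=ux/y$ and $V=vx/y$ are local coordinates on
$\bar S$. Since $\lambda\mu\neq0$, the surface is smooth along
$\bar D=\bar D_1+\bar D_2$. By Bertini's theorem, for any given $(\lambda,\mu)$ it is
smooth everywhere if $\kappa$ is general, and we assume this from now on. Then
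$\bar S$ is a del~Pezzo surface of degree one, $\bar D_i\sim-K_{\bar S}$, and $\bar D$
is a normal crossing divisor with the three nodes $n_1,n_2,o$.

The normalizations of the two cubics are
$$
w\mapsto\bigl(1:0:w^2-1:w(w^2-1)\bigr),\qquad
w'\mapsto\bigl(0:1:w'^2-1:w'(w'^2-1)\bigr).
$$
Identify them with a single curve $\wt C\simeq\bP^1$ by $w'=(w-3)/(w+1)$. This matches
the preimages of the nodes of $\bar D$, giving three points of $\wt C$:
$$
\begin{array}{c|cc|cc}
 & w & w' & \text{image in }\bar D_1 & \text{image in }\bar D_2\\ \hline
P_1 & \infty & 1 & o & n_2\\
P_2 & 1 & -1 & n_1 & n_2\\
P_3 & -1 & \infty & n_1 & o
\end{array}
$$
Let $S\to\bar S$ be the blow-up of the point $w=0$ of $\bar D_1$. Denote the
exceptional curve by $G$ and the strict transform of $\bar D$ by $D=D_1+D_2$. Then
$$
-K_S\sim D_1,\qquad D_2\sim D_1+G,\qquad K_S+D\sim D_2 .
$$

Let $\nu:S\to Y$ be obtained by gluing $D_1$ to $D_2$ via the above identification.
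Choose a coordinate $x_i$ on $\wt C$ centered at $P_i$. According to the table, the
germs of $S$ at $n_1$, $n_2$ and $o$ have coordinates $(x_2,x_3)$, $(x_1,x_2)$ and
$(x_1,x_3)$ that extend these functions and whose axes are the branches of $D$. So
these three germs are glued in the same way as the coordinate planes of $\bC^3$.
Therefore $Y$ is an irreducible compact normal crossing surface with one triple point.
Its singular locus $C$ is the seminormal curve obtained from $\wt C$ by identifying
$P_1,P_2,P_3$. In particular,
$$e(C)=0\qquad\text{and}\qquad h^1(C,\sO_C)=2 .$$
Notice that $C$ does not depend on the parameters.

\begin{lem}\label{lem:Y}
$Y$ is simply connected.
\end{lem}

\begin{proof}
Topologically $Y$ is the push-out of $S\leftarrow D\to C$, where $D$ is connected and
$S$ is simply connected. By van Kampen's theorem, $\pi_1(Y)$ is the quotient of
$\pi_1(C)$ by the normal closure of the image of $\pi_1(D)$. The group $\pi_1(C)$ is
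generated by the images of a path from $P_1$ to $P_2$ and of a path from $P_2$ to $P_3$.
The first comes from a loop in $D_2$ and the second from a loop in $D_1$.
\end{proof}

\subsection{Infinitesimal deformations}

Let $\sT^i=\mathcal Ext^i(\Omega^1_Y,\sO_Y)$. Then $\sT^0$ is the sheaf of vector
fields, $\sT^1$ is a line bundle on $C$, and $\sT^i=0$ for $i>1$.

\begin{lem}\label{lem:H2}
$H^2(Y,\sT^0)=0$.
\end{lem}

\begin{proof}
A vector field on $Y$ is the same as a vector field on $S$, tangent to $D$, whose two
restrictions to $\wt C$ agree. This gives an exact sequence on $Y$, in which we omit
push-forwards by finite maps,
$$
0\to\sT^0\to T_S(-\log D)\to T_{\wt C}(-P_1-P_2-P_3)\to0 .
$$
The last map is surjective at the triple point because a field $x_ia(x_i)\partial_{x_i}$
extends to an adjacent coordinate plane as a field that vanishes on the other axis.
The last term is $\sO_{\bP^1}(-1)$, which has no cohomology. Hence $H^2(Y,\sT^0)$ is
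dual to
$$
H^0\bigl(S,\Omega^1_S(\log D)(-D_1)\bigr)\subseteq H^0\bigl(S,\Omega^1_S(\log D)\bigr).
$$
The residues of a global logarithmic form give a linear relation between the cohomology
classes of $D_1$ and $D_2$. These classes are independent, since $G\cdot D_1=1$,
$G\cdot D_2=0$ and $D_2^2=1$. So the form is holomorphic, and it vanishes as $S$ is
rational.
\end{proof}

\begin{lem}\label{lem:period}
The line bundle $\sT^1$ has degree zero and depends only on $(\lambda,\mu)$. The
resulting map $(\bC^*)^2\to\Pic^0(C)$ is an isomorphism of varieties.
\end{lem}

\begin{proof}
Let $N_i^*$ be the conormal bundle of the immersion $\wt C\to S$ onto $D_i$. If $Y$ is
locally embedded in $\bC^3$, then the dual of $\sT^1$ is the restriction to $C$ of the
conormal bundle of $Y$. Along the $x_3$-axis, the leading term of the equation
$x_1x_2x_3$ is $x_3\,dx_1\otimes dx_2$. At the origin it is
$dx_1\otimes dx_2\otimes dx_3$. Thus the dual of $\sT^1$ pulls back to
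$$
L=N_1^*\otimes N_2^*(-P_1-P_2-P_3),
$$
and it is recovered from $L$ by means of three isomorphisms
$$
\iota_j:L|_{P_j}\longrightarrow
T^*_{P_1}\wt C\otimes T^*_{P_2}\wt C\otimes T^*_{P_3}\wt C .
$$
These are obtained by identifying $\sO(-P_j)|_{P_j}$ with $T^*_{P_j}\wt C$, and the
conormal line of each branch at a node of $D$ with the cotangent line of the other
branch.

We follow these identifications as the parameters vary. Near $n_1$ set $u=1$ and use
the coordinates $a=y-x\sqrt{1+x}$ and $b=y+x\sqrt{1+x}$. Their restrictions to $D_1$ do
not involve the parameters. The equation of $\bar S$ reads $ab=v(\lambda+v\,g)$ for a
holomorphic function $g$. Consequently
$$
dv=\lambda^{-1}b\,da\ \text{ along }(a=0),\qquad
dv=\lambda^{-1}a\,db\ \text{ along }(b=0).
$$
Near $o$ one has $d(v/u)=U^{-1}dV$ along $D_1$, where $U=1/w$ on $D_1$ and $V=1/w'$ on
$D_2$.

So the rational section $d(v/u)$ of $N_1^*$ has simple zeros at $w=\pm1$ and a simple
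pole at $w=\infty$. It has one more simple zero at $w=0$, due to the blow-up. It
identifies $N_1^*$ with a fixed line bundle of degree $2$. In the same way $d(u/v)$
identifies $N_2^*$ with a fixed line bundle of degree $1$. Thus $L$ is a fixed line
bundle of degree zero. By the formulas above, each occurrence of $n_1$ in the table
contributes a factor $\lambda^{-1}$ to the corresponding $\iota_j$, each occurrence of
$n_2$ contributes $\mu^{-1}$, and $o$ contributes nothing. Therefore
$(\iota_1,\iota_2,\iota_3)$ differs from a constant triple by
$$
\bigl(\mu^{-1},\ \lambda^{-1}\mu^{-1},\ \lambda^{-1}\bigr).
$$
In $\Pic^0(C)=(\bC^*)^3/\bC^*$ this is the class of $(\lambda,1,\mu)$, and the statement
follows.
\end{proof}

Now choose $(\lambda,\mu)$ so that $\sT^1\simeq\sO_C$, and then choose $\kappa$ general.

\begin{prop}\label{prop:smoothing}
There exists a semistable degeneration $f:X\to\Delta$ with $X_0\simeq Y$.
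\end{prop}

\begin{proof}
By Lemma~\ref{lem:H2} and the local-to-global spectral sequence there is an exact
sequence
$$
0\to H^1(Y,\sT^0)\to\Ext^1(\Omega^1_Y,\sO_Y)\to H^0(C,\sT^1)\to0,
$$
whose last term is spanned by a nowhere vanishing section. The obstruction space
$\Ext^2(\Omega^1_Y,\sO_Y)\simeq H^1(C,\sO_C)$ has dimension two. The locally trivial
deformations of $Y$ are unobstructed, again by Lemma~\ref{lem:H2}. Their formal
miniversal base is therefore smooth, and it embeds in that of all deformations with
tangent space $H^1(Y,\sT^0)$. Hence the complete local ring of the Kuranishi space of
$Y$ \cite{Gra74} can be written as
$$
R=\bC[[a_1,\dots,a_m,t]]/(th_1,th_2),\qquad h_1(0)=h_2(0)=0,
$$
where the deformation is locally trivial over $(t=0)$.

We claim that $dh_1$ and $dh_2$ are linearly independent on $H^1(Y,\sT^0)$. Suppose
that both vanish on $\xi\in H^1(Y,\sT^0)$. Then $a\mapsto\varepsilon\xi$,
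$t\mapsto\delta$ defines a homomorphism
$R\to\bC[\varepsilon,\delta]/(\varepsilon^2,\delta^2)$. Modulo $\delta$, the
corresponding deformation is the locally trivial deformation $Y_\xi$ given by $\xi$.
Locally it thus has the form $\psi+\delta g=0$, where $\psi$ is a normal crossing
equation. The functions $g$ define a global section of the relative $\sT^1$ of $Y_\xi$
over $\bC[\varepsilon]/(\varepsilon^2)$. Modulo $\varepsilon$ this section is the image
of $\partial_t$ in $H^0(C,\sT^1)$, so it vanishes nowhere. We conclude that the relative
$\sT^1$ of $Y_\xi$ is a trivial line bundle.

On the other hand, varying $(\lambda,\mu)$ with $\kappa$ fixed gives a locally trivial
family with constant singular locus $C$, and hence a linear map
$\bC^2\to H^1(Y,\sT^0)$. The computation of Lemma~\ref{lem:period} is valid in this
family. It shows that for the image $\xi$ of any non-zero vector, the relative $\sT^1$
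of $Y_\xi$ is non-trivial on $C\times\Spec\bC[\varepsilon]/(\varepsilon^2)$. So the
composition of this map with $(dh_1,dh_2)$ is injective, which proves the claim.

By the claim, the equations $h_1=h_2=0$ can be solved for two of the $a_i$. Setting
the remaining $a_i$ equal to zero we obtain a formal arc in the Kuranishi space,
parametrized by $t$. By Artin approximation \cite{Art68} there is a convergent arc with
the same tangent vector. Let $f:X\to\Delta$ be the induced proper flat family. Its
Kodaira--Spencer class maps to a nowhere vanishing section of $\sT^1$. So near any point
of $C$ the space $X$ is given by $\psi+tg=0$, where $\psi$ is $x_1x_2$ or $x_1x_2x_3$
and $g$ is a unit. Thus, after shrinking $\Delta$, $X$ is a manifold and $f$ is a
semistable degeneration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f$ be as in Proposition~\ref{prop:smoothing}. The surface $Y$ is irreducible, it
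is simply connected by Lemma~\ref{lem:Y}, and $C$ is irreducible with $e(C)=0$. The
curve $G$ meets $D$ transversally in a single smooth point. By
Propositions~\ref{prop:nc} and~\ref{prop:pi1}, $f$ is a homotopy fiber bundle with
simply connected fibers.

Since $\nu^*\omega_Y\simeq\sO_S(D_2)$, we have $K_{X_t}^2=1$. By the classification of
compact complex surfaces \cite{BHPV04}, $X_t$ is projective, and it is either rational
or of general type. In the first case Riemann--Roch gives $h^0(-K_{X_t})\geq2$. But
$\sO_S(-D_2)$ has no sections, so $H^0(Y,\omega_Y^{-1})=0$, and semicontinuity excludes
this for small $t$.
\end{proof}

\begin{rem}\label{rem:nonproj}
The curves $D_1$ and $D_2$ have the same image in $Y$ and $G\sim D_2-D_1$. So $\nu(G)$
is homologous to zero, and $Y$ is not projective.
\end{rem}

\section{Compact examples and optimal dimensions}\label{sec:compact}

The compact examples use the classical quotient constructions of Hopf and of
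Calabi--Eckmann \cite{CE53}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $t$ be a section of $\sO_{\bP^1}(1)$ with a simple zero at $0$. Let $(z,w,x)$ be
the fiber coordinates on $\sO\oplus\sO\oplus\sO(-1)$. In the complement of the zero
section consider the hypersurface
$$W=(z^3-w^2=tx).$$
It is a manifold, and $W_t\simeq\bC^2\setminus\{0\}$ for $t\neq0$. The critical locus
of $W\to\bP^1$ is $(t=z=w=0)\simeq\bC^*$. Locally along it,
$$t=(zx^{-1/3})^3-(wx^{-1/2})^2,$$
and the monodromy around $|x|=1$ is $\gamma^{\pm1}$. The normalization of $W_0$ is
$\bC^2\setminus\{0\}$, and it maps homeomorphically onto $W_0$.

Let $\bC^*$ act on $(z,w,x)$ with weights $(2,3,6)$. After choosing a hermitian metric
on $\sO(-1)$, the function $\rho=(|z|^6+|w|^4+\|x\|^2)^{1/12}$ is homogeneous of degree
one, and its level sets in $W$ are compact. Define
$$
M_3=W/2^{\bZ},\qquad M_4=\bigl(W\times(\bC^2\setminus\{0\})\bigr)/\bC,
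$$
where $s\in\bC$ acts by $e^{s}$ on $W$ and by $e^{is}$ on $v\in\bC^2\setminus\{0\}$. The
latter action translates $(\log\rho,\log|v|)$ by
$(\operatorname{Re}s,-\operatorname{Im}s)$. Hence it is free and proper, with the
global slice $\rho=|v|=1$. So $M_3$ and $M_4$ are compact complex manifolds over $\bP^1$,
each with one singular fiber. Their fibers, including the singular ones, are
homeomorphic to $S^3\times S^1$ and $S^3\times S^3$, respectively.

The critical locus of $M_4\to\bP^1$ is $S^1\times S^3$, with monodromy $\gamma^{\pm1}$
along $S^1$. By Lemmas~\ref{lem:cusp} and~\ref{lem:whitehead}, $M_4\to\bP^1$ is a
homotopy fiber bundle. As $\bC$ is contractible, it follows that over a small disc
$\Delta$ around $0$ the inclusions
$$W_t\times(\bC^2\setminus\{0\})\subset W|_\Delta\times(\bC^2\setminus\{0\})$$
induce isomorphisms on all homotopy groups. The same is then true for
$W_t\subset W|_\Delta$, and for the quotients of these spaces by the free action of
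$\bZ$. Thus $M_3\to\bP^1$ is a homotopy fiber bundle as well.
\end{proof}

We can now state the exact range in which the conjecture holds over a curve.

\begin{cor}\label{cor:range}
Consider proper surjective morphisms from a connected $n$-dimensional complex manifold
to a smooth curve that are homotopy fiber bundles, but are not smooth.
\begin{enumerate}
\item Such a morphism exists if and only if $n\geq3$.
\item One with reduced normal crossing fibers exists if and only if $n\geq3$.
\item One with normal fibers exists if and only if $n\geq4$. The same holds for fibers
with canonical singularities.
\item One whose fibers have terminal singularities exists if and only if $n\geq5$.
\end{enumerate}
In (1), (3) and (4) the morphism may be chosen to be projective.
\end{cor}

\begin{proof}
In the least dimensions, examples are given by $f^{(0)}$, by Theorem~\ref{thm:B}, by
$f^{(1)}$, and by $f^{(2)}$, respectively. Indeed, the special fiber of $f^{(r)}$ is
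locally the product of a smooth curve and $(q=0)$, and the latter is canonical for $r=1$
and terminal for $r=2$. (The existence in (4) was already obtained in \cite{CKSW26}.)
Taking products with projective spaces gives all larger dimensions.

Conversely, restrict such a morphism to a connected component of the preimage of a
small disc around a critical value. This is a degeneration, so by
Lemma~\ref{lem:whitehead} and Proposition~\ref{prop:positive} its singular fiber is
reduced and has a positive dimensional singular locus. That locus has codimension at
least one in a reduced fiber, at least two in a normal fiber, and at least three in a
terminal fiber. This gives the stated lower bounds.
\end{proof}

\end{document}
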